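\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{Steinberg algebras with finitely presented irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an arbitrary ample groupoid, $K$ be any field and $A=A_K(G)$ be the Steinberg algebra. We show that all the simple $A$-modules are finitely presented if and only if the unit space of $G$ is scattered and the simple modules induced from isotropy groups are finitely presented. No Hausdorff or countability assumption is made on $G$. When the isotropy groups have only finite dimensional simple modules, this becomes a condition on $G$ alone, and we show that this restriction on the groups is sharp. The results extend Rangaswamy's description of the Leavitt path algebras with finitely presented irreducible representations, and they settle the corresponding question for Kumjian--Pask algebras.
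\end{abstract}

\section{Introduction and Preliminaries}

Ara and Rangaswamy \cite{AR} proved that, for a finite graph $E$, all the simple modules over the Leavitt path algebra $L_K(E)$ are finitely presented exactly when the cycles of $E$ are pairwise disjoint. Rangaswamy \cite{R} extended this to arbitrary graphs. He gave graphical conditions and also described the algebras in question as unions of transfinite chains of ideals whose factors, above the socle, are matrix rings over $K[t,t^{-1}]$. Presentations of particular simple $L_K(E)$-modules were obtained in \cite{AMT}, \cite{AN} and, recently, in \cite{MT} and \cite{PR}.

Leavitt path algebras are special cases of the Steinberg algebras of ample groupoids (\cite{S}, \cite{CFST}). So are group algebras, inverse semigroup algebras and the Kumjian--Pask algebras of higher-rank graphs (\cite{ACHR}, \cite{CP}). In this setting the Chen simple modules are modules induced from isotropy groups \cite{NN}. Steinberg \cite{S2} determined the noetherian Steinberg algebras, but we know of no earlier extension of \cite{R} to Steinberg algebras or to Kumjian--Pask algebras. The purpose of this paper is to give one for all ample groupoids.

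Two topological notions are needed. A space is \textit{scattered} if each of its non-empty subspaces has an isolated point. A unit $x$ is \textit{locally maximal} if there are a compact open neighbourhood $U$ of $x$ and finitely many compact open bisections $B_1,\dots,B_n$ ($n\geq0$) fixing $x$, such that $\{x\}$ is the only non-empty subset of $U$ invariant under all the $B_i$. This is a version of the isolated invariant sets of dynamics \cite{Co}. We write $\Gamma_x$ for the isotropy group at $x$.

\begin{theorem}\label{main}
Let $G$ be an arbitrary ample groupoid with unit space $X$, $K$ be any field and $A=A_K(G)$. Consider the following statements:

(1) Every simple left/right $A$-module is finitely presented;

(2) $X$ is scattered, and $\Ind_x(V)$ is finitely presented for every $x\in X$ and every simple $K\Gamma_x$-module $V$;

(3) $X$ is scattered, every unit is locally maximal and every isotropy group is finitely generated.

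\noindent Then (1) $\Leftrightarrow$ (2) $\Rightarrow$ (3). The three statements are equivalent if each finitely generated isotropy group has only finite dimensional simple modules over $K$. In particular, they are equivalent over every field if the isotropy groups are virtually abelian.

Moreover, if (3) holds, then every simple $A$-module is induced from an isotropy group, and $A$ is the union of a continuous well-ordered chain of ideals $I_\alpha$ with $I_0=0$ and $I_{\alpha+1}/I_\alpha\cong M_{O_\alpha}(K\Gamma_\alpha)$, where $O_\alpha$ is a set and $\Gamma_\alpha$ is a finitely generated group.
\end{theorem}

Proposition \ref{criterion} gives an exact test, in terms of linear equations, for the second half of (2). Some condition on modules has to remain in general. Indeed, a group is a groupoid with one unit, and we do not determine the group algebras that satisfy (1). One might hope that (3) suffices once all the algebras $K\Gamma_x$ satisfy (1). This is false (Example \ref{heis}). In fact, the hypothesis on the isotropy groups in Theorem \ref{main} cannot be relaxed for a single finitely generated group.

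\begin{theorem}\label{sharp}
Let $\Gamma$ be an infinite finitely generated group, acting by left translation on its one-point compactification $X=\Gamma\cup\{\infty\}$, and let $G=\Gamma\ltimes X$. Then $G$ satisfies (3), and its only non-trivial isotropy group is $\Gamma$. Every simple $A_K(G)$-module is finitely presented if and only if every simple $K\Gamma$-module is finite dimensional.
\end{theorem}

The main work is to show that (1) forces $X$ to be scattered. The negative results in \cite{R} all come from induced modules, and for general groupoids these do not suffice (Example \ref{adic}). So in Section 4 we construct simple modules of a different kind, whose relations do not follow from relations of any bounded length. In Section 5 we recover the graphical characterization of \cite{R}, with two of its conditions removed, and treat higher-rank graphs.

We now fix the terminology, referring to \cite{S} and \cite{Ri} for details. A \textit{slice} (compact open bisection) of a topological groupoid $G$ is a compact open subset on which the source and range maps $s,r$ are homeomorphisms onto open subsets of the unit space $X$. The groupoid is \textit{ample} if $X$ is Hausdorff and the slices form a basis of $G$. Products and inverses of slices are slices, and so are the compact open subsets of $X$. A slice $B$ induces a homeomorphism $y\mapsto B(y)$ from $s(B)$ to $r(B)$. For $F\subseteq X$ we write $B(F)$ for the image of $F\cap s(B)$. The set $F$ is \textit{invariant} under $B$ if $F\subseteq s(B)$ and $B(F)=F$. Note that the property defining a locally maximal unit $x$ is kept if we shrink $U$ or the $B_i$ around $x$, or add more slices fixing $x$. We put $G_x=s^{-1}(x)$, $G^x=r^{-1}(x)$ and $\Gamma_x=G_x\cap G^x$.

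The \textit{Steinberg algebra} $A=A_K(G)$ is the $K$-span of the characteristic functions $1_B$ of the slices, with $1_B1_D=1_{BD}$. Two slices with a common arrow coincide near that arrow. Consequently,
\begin{equation}\label{germ}
\text{if $a\in A$ vanishes on $G_x$, then $a1_W=0$ for some compact open $W\ni x$,}
\end{equation}
and symmetrically for $G^x$ and $1_Wa$. Inversion in $G$ gives an anti-automorphism of $A$, so it is enough to treat left modules. Simple and finitely presented modules are understood to be unital, that is, $AM=M$.

A module is \textit{finitely presented} if it is the quotient of a finitely generated projective module by a finitely generated submodule. Suppose $M=Am$ and $1_Um=m$, with $U\subseteq X$ compact open. By Schanuel's Lemma, $M$ is finitely presented if and only if $\{a\in A1_U:am=0\}$ has a finite generating set $\Phi$. We then call $\Phi$ a set of \textit{defining relations}. If $m'$ is an element of any module with $1_Um'=m'$ and $\Phi m'=0$, then $m\mapsto m'$ extends to a homomorphism.

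The \textit{carrier} $\car(m)$ of an element $m$ of a unital module is the set of $y\in X$ such that $1_Wm\neq0$ for every compact open $W\ni y$. It is compact, $1_Wm=0$ if and only if $W\cap\car(m)=\emptyset$, and $\car(1_Bm)=B(\car(m))$.

Let $Y$ be a \textit{$G$-set}, that is, a set with a map $p:Y\to X$ and an action $g\eta$ defined for $s(g)=p(\eta)$, with $p(g\eta)=r(g)$. Examples are $X$, and $G_y$ with $p=r$. For a vector space $V$, the space $V^Y$ of all functions $Y\to V$ is an $A$-module (possibly not unital) under
\[
(af)(\eta)=\sum_{r(g)=p(\eta)}a(g)f(g^{-1}\eta).
\]
In such a module we write $\chi_S$ for the characteristic function of a subset $S$.

Finally, the vector space $KG_x$ with basis $G_x$ is an $(A,K\Gamma_x)$-bimodule, and $\Ind_x(V)=KG_x\otimes_{K\Gamma_x}V$. We shall use the fact that $\Ind_x(V)$ is simple whenever $V$ is simple (Proposition 7.19, \cite{S}).

\section{When the module is induced}

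In this section we fix $x\in X$ and write $\Gamma=\Gamma_x$. For a compact open neighbourhood $U$ of $x$, put $e=1_U$ and let $J$ be the left ideal generated by the $1_W$ with $W\subseteq U\setminus\{x\}$ compact open. By (\ref{germ}), restriction to $G_x$ gives an isomorphism $Ae/J\cong KG_x$. So, for a left ideal $\fa$ of $K\Gamma$,
\[
\Ind_x(K\Gamma/\fa)\cong Ae/N_\fa,\qquad N_\fa=\{a\in Ae:a|_{G_x}\in(KG_x)\fa\}.
\]
Since $KG_x$ is free over $K\Gamma$, we have $(KG_x)\fa\cap K\Gamma=\fa$.

\begin{proposition}\label{criterion}
The module $\Ind_x(K\Gamma/\fa)$ is finitely presented if and only if there is a finite set $\Phi\subseteq Ae$ such that

(a) the restrictions to $G_x$ of the elements of $\Phi$ lie in $K\Gamma$ and generate $\fa$;

(b) for each $y\in U\setminus\{x\}$, every solution $f\in K^{G_y}$ of the equations $ef=f$, $\Phi f=0$ satisfies $f(y)=0$.
\end{proposition}

\begin{proof}
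The left ideal $N_\fa$ is generated by the generators $1_W$ of $J$ together with the elements of $Ae$ whose restrictions lie in $\fa$. If it is finitely generated, then a finite set $\Phi$ of these generates it, and (a) holds. A solution $f$ is killed by $J$, so (b) holds.

Conversely, assume (a) and (b) and put $N=A\Phi$. Let $y\in U\setminus\{x\}$. We claim that some $b\in N$ restricts on $G^y$ to the basis vector $y$. Otherwise there is a linear functional $\lambda$ on $KG^y$ with $\lambda(y)=1$ which kills all the $b|_{G^y}$, $b\in N$, and all the arrows with source outside $U$. Put $f(h)=\lambda(h^{-1})$ for $h\in G_y$. Then $ef=f$ and $(bf)(y)=\lambda(b|_{G^y})=0$ for $b\in N$. If $a\in\Phi$, $h\in G_y$ and $B$ is a slice containing $h^{-1}$, then $(af)(h)=(1_Baf)(y)=0$. This contradicts (b) and proves the claim.

By (\ref{germ}), $1_W=1_Wb\in N$ for a small neighbourhood $W$ of $y$. Compactness gives $J\subseteq N$, and then $N=N_\fa$ by (a).
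\end{proof}

For finite dimensional modules there is a condition on $G$ alone. For graphs, the next result includes the finite presentation of the simple modules attached to cycles, which is known from \cite{AMT}, \cite{AN} and \cite{MT}.

\begin{proposition}\label{fd}
The following are equivalent for any unit $x$:

(i) $\Ind_x(K)$ is finitely presented, where $K$ is the trivial $K\Gamma$-module;

(ii) $x$ is locally maximal and $\Gamma$ is finitely generated;

(iii) $\Ind_x(V)$ is finitely presented for every finite dimensional $K\Gamma$-module $V$.
\end{proposition}

\begin{proof}
Assume (i). Identify $\Ind_x(K)$ with $A\chi_{\{x\}}\subseteq K^X$. Let $\Phi\subseteq Ae$ be defining relations, written as linear combinations of $1_{B_1},\dots,1_{B_n}$. Let $I=\{i:x\in s(B_i)\}$ and, for $i,j\in I$, write $i\sim j$ if $B_i(x)=B_j(x)$. In each $a\in\Phi$ the coefficients belonging to a class of $\sim$ add up to $0$.

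Choose a compact open neighbourhood $U'\subseteq U$ of $x$ missing $s(B_i)$ for all $i\notin I$. Suppose $S\subseteq U'$ is invariant under all the slices $B_j^{-1}B_i$ with $i\sim j$. Then $B_i(S)=B_j(S)$ for $i\sim j$, and so $\Phi\chi_S=0$. Hence $J\chi_S=0$, that is, $S\subseteq\{x\}$. Thus $x$ is locally maximal.

For $i\in I$, let $g_i$ be the arrow of $B_i$ with source $x$. Let $\Gamma'$ be the subgroup generated by the $g_j^{-1}g_i$ with $i\sim j$. Then $\Phi$ kills the coset $\Gamma'$ in the module $K[G_x/\Gamma']$. If $\gamma\in\Gamma$ lies in the slice $B$, then $1_B$ fixes $\chi_{\{x\}}$, and hence $\gamma\Gamma'=\Gamma'$. So $\Gamma=\Gamma'$. This proves (ii).

Assume (ii), and take $U,B_1,\dots,B_n$ as in the definition of a locally maximal unit. Adding slices, we may suppose that the list is closed under inverses and that the arrows $\gamma_i\in B_i\cap\Gamma$ generate $\Gamma$. Let $v_1,\dots,v_d$ be a basis of $V$, with $\gamma_iv_j=\sum_lc_{ijl}v_l$. Let $M$ be the finitely presented module with generators $m_j=em_j$ and relations $1_{B_i}m_j=\sum_lc_{ijl}m_l$.

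The span $M_0$ of the $m_j$ satisfies $1_{B_i}M_0=M_0$, as $\gamma_i$ acts invertibly on $V$. So the union of the carriers of the elements of $M_0$ is a subset of $U$ invariant under every $B_i$. It is therefore contained in $\{x\}$, and $Jm_j=0$ for all $j$. Hence $M$ is the quotient of $(KG_x)^d$ by the same relations. Since the relations $\gamma_iv_j=\sum_lc_{ijl}v_l$ present $V$, this quotient is $\Ind_x(V)$. This proves (iii), and (iii) clearly implies (i).
\end{proof}

\begin{lemma}\label{lm}
(a) A locally maximal unit has a countable base of neighbourhoods.

(b) A unit with trivial isotropy group is locally maximal if and only if it is isolated.

(c) If $G$ is second countable and every unit is locally maximal, then $X$ is scattered.
\end{lemma}

\begin{proof}
Let $x$ be locally maximal, with data $U,B_1,\dots,B_n$.

(a) Put $U_0=U$ and $U_{t+1}=U_t\cap\bigcap_i\bigl(B_i(U_t)\cap B_i^{-1}(U_t)\bigr)$. These are compact open neighbourhoods of $x$. Their intersection is invariant under all the $B_i$, so it is $\{x\}$. By compactness they form a base at $x$.

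(b) If $\Gamma_x$ is trivial, each $B_i$ acts as the identity near $x$, so $x$ is isolated. For the converse take $U=\{x\}$.

(c) The data can be chosen from a countable basis of slices, and they determine $x$. So $X$ is countable. A countable locally compact Hausdorff space is scattered, by Baire's theorem.
\end{proof}

\section{When the unit space is scattered}

The structure of $A$ in this case follows by standard arguments, which we include for completeness.

\begin{proposition}\label{scattered}
Suppose $X$ is scattered. Then every simple $A$-module is isomorphic to $\Ind_x(V)$ for some $x\in X$ and some simple $K\Gamma_x$-module $V$. Also $A$ is the union of a continuous well-ordered chain of ideals $I_\alpha$ with $I_0=0$ and $I_{\alpha+1}/I_\alpha\cong M_{O_\alpha}(K\Gamma_{x_\alpha})$, where $O_\alpha$ is the orbit of a unit $x_\alpha$.
\end{proposition}

\begin{proof}
Let $M$ be simple and $0\neq m\in M$. Choose an isolated point $x$ of $\car(m)$. Replacing $m$ by a suitable $1_Um$, we may suppose that $\car(m)=\{x\}$. Then $Jm=0$, so $M\cong KG_x/N$ for a submodule $N$.

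Put $\fa=N\cap K\Gamma_x$, a left ideal of $K\Gamma_x$. If $u\in N$, then the part of $u$ supported on the arrows with a given range $y$ has the form $1_Wu$, and a slice taking $y$ to $x$ moves it into $\fa$. Hence $N=(KG_x)\fa$. So $M\cong\Ind_x(K\Gamma_x/\fa)$, and $\fa$ is maximal because $M$ is simple.

Next we define open unions of orbits $X_\alpha$. Put $X_0=\emptyset$ and take unions at limit ordinals. If $X_\alpha\neq X$, choose an isolated point $x_\alpha$ of $X\setminus X_\alpha$. Its orbit $O_\alpha$ consists of isolated points of $X\setminus X_\alpha$, so $X_{\alpha+1}=X_\alpha\cup O_\alpha$ is open. Eventually $X_\alpha=X$.

Let $I_\alpha$ be the ideal of elements vanishing outside $s^{-1}(X_\alpha)$. By (\ref{germ}) and compactness, it is spanned by the $1_B$ with $s(B)\subseteq X_\alpha$. So the chain is continuous. Restriction maps $I_{\alpha+1}$, with kernel $I_\alpha$, onto the algebra of finitely supported functions on the transitive groupoid $s^{-1}(O_\alpha)$. This algebra is $M_{O_\alpha}(K\Gamma_{x_\alpha})$.
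\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The space $X$ is scattered, and the points of $\Gamma$ are isolated and have trivial isotropy. To see that $\infty$ is locally maximal, take $U=X\setminus\{1\}$ and the slices $\{\gamma\}\times X$, with $\gamma$ in a finite generating set. So (3) holds. If all the simple $K\Gamma$-modules are finite dimensional, then Propositions \ref{scattered} and \ref{fd} show that all the simple $A$-modules are finitely presented.

Suppose $V=K\Gamma/\fa$ is simple and infinite dimensional, and let $v=1+\fa$. Regard $K\Gamma$ as a subalgebra of $A$. Then $\Ind_\infty(V)\cong A/N$, where $N$ is the directed union of the left ideals $A1_F+A\fa$ over the finite sets $F\subseteq\Gamma$.

If $N$ is finitely generated, then $N=A1_F+A\fa$ for one such $F$. Choose a non-zero linear functional $\lambda$ on $V$ vanishing on $F^{-1}v$, and define $f\in K^\Gamma$ by $f(\gamma)=\lambda(\gamma^{-1}v)$. Then $f\neq0$ and $1_Ff=0$. Also $(af)(\gamma)=\lambda(\gamma^{-1}av)=0$ for $a\in\fa$. So $Nf=0$. As $N$ contains every $1_{\{\gamma\}}$, we get $f=0$, a contradiction. Hence the simple module $\Ind_\infty(V)$ is not finitely presented.
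\end{proof}

\begin{example}\label{heis}
\upshape In Theorem \ref{sharp}, let $\Gamma$ be the integral Heisenberg group, with generators $a,b$. The ring $K\Gamma$ is noetherian, so all its simple modules are finitely presented. If $K$ is finite, they are finite dimensional, as is true for every polycyclic group \cite{Ro}. If $K=\mathbb{C}$, the formulas $av_n=v_{n+1}$, $bv_n=2^nv_n$ ($n\in\mathbb{Z}$) define an infinite dimensional simple module. So this one groupoid satisfies (1) over finite fields but not over $\mathbb{C}$.
\end{example}

\begin{example}\label{adic}
\upshape Let the discrete group of maps $y\mapsto2^ny+b$, with $n\in\mathbb{Z}$ and $b\in\mathbb{Q}_2$, act on the field $X=\mathbb{Q}_2$ of $2$-adic numbers. The transformation groupoid has a single orbit. The group $\Gamma_0$ is generated by $y\mapsto2y$, and $\{0\}$ is the only non-empty subset $S$ of $\mathbb{Z}_2$ with $2S=S$. By Proposition \ref{fd}, every induced simple module is finitely presented. But $X$ has no isolated points. So scatteredness cannot be omitted from (2) or (3).
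\end{example}

\section{When the unit space is not scattered}

Our goal here is to produce a simple module that is not finitely presented. We shall work with functions on a compact set $C\subseteq X$. Since the translates of $C$ may overlap $C$ in an arbitrary way, we first separate them by passing to germs.

Let $\Y$ be the set of pairs $(F,y)$, with $F\subseteq X$ compact and $y\in F$, where $(F,y)$ and $(F',y)$ are identified if $F\cap W=F'\cap W$ for some neighbourhood $W$ of $y$. Put $p(F,y)=y$ and $\widehat F=\{(F,y):y\in F\}$. The sets $\widehat F$ form a basis for a topology on $\Y$. The map $p$ is continuous and restricts to a homeomorphism $\widehat F\to F$. If $g$ lies in a slice $B$ and $s(g)=y$, put $g(F,y)=(B(F),r(g))$. This does not depend on $B$. It makes $\Y$ a $G$-set in which $B$ acts as a homeomorphism $p^{-1}(s(B))\to p^{-1}(r(B))$.

For $f\in V^\Y$, put $\supp f=\{\eta:f(\eta)\neq0\}$. The functions with nowhere dense support form a submodule of $V^\Y$, and $[f]$ denotes the class of $f$ modulo this submodule.

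Given a compact set $C$, we identify $C$ with the open subset $\widehat C$ of $\Y$ and extend functions on $C$ by zero. A slice $B$ is \textit{adapted} to $C$ if $B(C)=C\cap r(B)$. The homeomorphism $\beta:C\cap s(B)\to C\cap r(B)$ that it then induces is called a \textit{$C$-map}. In this case, if $f$ is a function on $C$, then so is $1_Bf$: it equals $f\circ\beta^{-1}$ on the range of $\beta$ and $0$ elsewhere. Inverses and composites of $C$-maps, and their restrictions to clopen subsets of $C$, are $C$-maps. A \textit{local $C$-map} is a map from an open subset of $C$ to $C$ which is a $C$-map on a clopen neighbourhood of each point of its domain.

We call $C$ a \textit{core} if it is non-empty, has no isolated points, and each of its points has a dense orbit in $C$ under the $C$-maps.

\begin{lemma}\label{reduce}
Let $C\subseteq X$ be compact and $\mu:C\to V$ be any function. Every non-zero submodule of $A[\mu]$ contains a non-zero element $\sum_ic_i1_{D_i}[\mu]$ in which all the slices $D_i$ are adapted to $C$.
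\end{lemma}

\begin{proof}
Let $f=\sum_{i=1}^nc_i1_{B_i}\mu$ with $[f]\neq0$, and put $F_i=B_i(C)$. Let $\Omega$ be the intersection of $\bigcup_i\widehat{F_i}$ with the interior of the closure of $\supp f$. Then $\Omega$ is open and $(\supp f)\setminus\Omega$ is nowhere dense. So $\Omega\neq\emptyset$, and $\Omega\cap\supp f$ is dense in $\Omega$.

The set $Z_i=p(\Omega\cap\widehat{F_i})$ is open in $F_i$, hence locally closed. So its boundary in $Z=\bigcup_iZ_i$ is nowhere dense in $Z$. Thus there are a point $z\in Z$ and a compact open $W\ni z$ such that each $Z_i$ either misses $W$ or contains $Z\cap W$. Let $I$ be the set of indices of the second kind; say $1\in I$. Shrinking $W$ around $z$, we get $F_i\cap W=Z_i\cap W=Z\cap W$ for all $i\in I$. Then
\[
\Omega\cap p^{-1}(W)=\widehat{F_i\cap W}\qquad(i\in I),
\]
and this set misses $\widehat{F_i}$ for $i\notin I$. Hence $f'=\sum_{i\in I}c_i1_{WB_i}\mu$ agrees with $f$ on this set and vanishes elsewhere. It follows that $[f']=1_W[f]\neq0$.

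Put $D_i=B_1^{-1}WB_i$ for $i\in I$. Then $\sum_{i\in I}c_i1_{D_i}[\mu]=1_{B_1^{-1}}[f']$, which is non-zero since $1_{B_1}$ takes it back to $[f']$. Finally, $D_i(C)=B_1^{-1}(F_1\cap W)=C\cap B_1^{-1}(W)$ and $r(D_i)\subseteq B_1^{-1}(W)$. So $D_i$ is adapted to $C$.
\end{proof}

The next proof uses the binary splitting argument of Glimm \cite{Gl}.

\begin{lemma}\label{core}
Suppose every unit is locally maximal and $X$ is not scattered. Then there are a core $C$ and a countable family $\mathcal P$ of non-empty clopen subsets of $C$ such that every non-empty open subset of $C$ contains a member of $\mathcal P$.
\end{lemma}

\begin{proof}
Let $X'\neq\emptyset$ be the largest subset of $X$ without isolated points. It is a union of orbits. Suppose a compact open set $W$ contains a point $x\in X'$, with data $U,B_1,\dots,B_n$. Choose $y\in X'\setminus\{x\}$ so close to $x$ that $y\in U\cap W$ and all the $B_i(y)$ are defined and lie in $W$. Since $\{y\}$ is not invariant, $B_i(y)\neq y$ for some $i$. Restricting $B_i$, we obtain a slice $T$ such that $s(T)$ and $r(T)$ are disjoint subsets of $W$ and $s(T)$ meets $X'$.

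Repeating this, we get compact open sets $W_0,W_1,\dots$ meeting $X'$ and slices $T_1,T_2,\dots$ such that $s(T_n)=W_n$ and $r(T_n)$ are disjoint subsets of $W_{n-1}$. Write $T_n^0=W_n$ and $T_n^1=T_n$. For a binary word $\varepsilon$ of length $n\geq1$, put $T_\varepsilon=T_1^{\varepsilon_1}\cdots T_n^{\varepsilon_n}$. The sets $r(T_{\varepsilon0})$ and $r(T_{\varepsilon1})$ are disjoint non-empty subsets of $r(T_\varepsilon)$. So
\[
X_\infty=\bigcap_n\bigcup_{|\varepsilon|=n}r(T_\varepsilon)
\]
is non-empty and compact.

Let $\mathcal T$ be the semigroup generated by the slices $T_\varepsilon T_\delta^{-1}$ with $|\varepsilon|=|\delta|$. It is countable and closed under inverses, and $T(X_\infty)\subseteq X_\infty$ for $T\in\mathcal T$. By Zorn's Lemma there is a minimal non-empty closed set $C\subseteq X_\infty$ with $T(C)\subseteq C$ for all $T\in\mathcal T$. Every $T\in\mathcal T$ is adapted to $C$ and, by minimality, every $\mathcal T$-orbit in $C$ is dense. The set $C$ meets every $r(T_\varepsilon)$, so it is infinite. If one of its points were isolated, then every orbit would contain that point, and $C$ would be discrete and hence finite. So $C$ is a core.

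Fix $x\in C$ and a countable base $(U_t)$ of compact open neighbourhoods of $x$ (Lemma \ref{lm}). As the $\mathcal T$-orbit of $x$ is dense in $C$, the non-empty sets $T(C\cap U_t)$, $T\in\mathcal T$, form the required family.
\end{proof}

A core may admit uncountably many $C$-maps. We control them by means of a first simple module, which is generated by a characteristic function, as are the modules in \cite{PR}.

\begin{lemma}\label{countable}
Let $C$ and $\mathcal P$ be as in Lemma \ref{core}. Then $A[\chi_C]$ is simple. If it is finitely presented, then
\begin{quote}
$(\ast)$ there is a countable set $\W$ of non-empty $C$-maps such that every non-empty $C$-map has a restriction belonging to $\W$.
\end{quote}
\end{lemma}

\begin{proof}
By Lemma \ref{reduce}, a non-zero submodule contains the class of a non-zero locally constant function on $C$. So it contains $[\chi_P]$ for some non-empty clopen $P\subseteq C$. Since $C$ is a core, it is a finite disjoint union of images of clopen subsets of $P$ under $C$-maps. Hence the submodule contains $[\chi_C]$.

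Let $\Phi$ be defining relations for $[\chi_C]$, written in terms of slices $B_1,\dots,B_n$. The points of $\widehat C$ which $B_j^{-1}B_i$ takes into $\widehat C$ form an open set, and on it $B_j^{-1}B_i$ induces a local $C$-map $\omega_{ij}$. Its inverse is $\omega_{ji}$. Let $\mathcal O$ be the countable set of all composites of the $\omega_{ij}$, including the identity of $C$. Write $y\approx y'$ if $y'=\omega(y)$ for some $\omega\in\mathcal O$. Let $V$ be a vector space whose basis is the set of classes of $\approx$, and let $\nu:C\to V$ send each point to its class.

For a given $\eta\in\Y$, those of the points $B_i^{-1}\eta$ that lie in $\widehat C$ are all equivalent. So, for $a\in\Phi$, the vector $(a\nu)(\eta)$ is $(a\chi_C)(\eta)$ times a basis vector. Hence $\Phi[\nu]=0$, and $[\chi_C]\mapsto[\nu]$ extends to a homomorphism.

Let $\beta$ be a non-empty $C$-map, induced by an adapted slice $B$. Then $1_B-1_{r(B)}$ kills $[\chi_C]$, and so it kills $[\nu]$. Thus $\beta(y)\approx y$ on a dense open subset of the domain of $\beta$. This subset is covered by the countably many locally closed sets $\{y:\beta(y)=\omega(y)\}$, $\omega\in\mathcal O$. By Baire's theorem one of them is somewhere dense. Being locally closed, it has non-empty interior, and so it contains some $P\in\mathcal P$. We may therefore take for $\W$ the set of all the $C$-maps of the form $\omega|_P$, with $\omega\in\mathcal O$ and $P\in\mathcal P$.
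\end{proof}

Two elementary lemmas prepare the main construction. The second is proved by the greedy argument of Gilbert and Varshamov from coding theory.

\begin{lemma}\label{retract}
Let $C'$ be a non-empty clopen subset of a core $C$.

(a) If $Q\subseteq C'$ is non-empty and clopen, then every local $C$-map from a clopen subset of $C'$ into $Q$ extends to a local $C$-map $C'\to Q$.

(b) For each $\ell\geq1$ there are a local $C$-map $\pi$ retracting $C'$ onto a clopen subset $C''$, and a partition of $C'$ into clopen, possibly empty, sets $Z_1,\dots,Z_{2\ell}$, such that $\pi$ is injective on each $Z_j$ and $\pi(Z_j)=C''$ for $j\leq\ell$.
\end{lemma}

\begin{proof}
(a) Each point has a clopen neighbourhood which some $C$-map takes into $Q$. By compactness, the complement of the given domain splits into finitely many clopen sets of this kind.

(b) Every orbit meets $C'$ in an infinite set. So $C'$ contains disjoint non-empty clopen sets $Q_1,\dots,Q_\ell$, each taken onto $Q_1$ by a $C$-map, the first by the identity. By (a), these maps extend to a retraction $\pi':C'\to Q_1$ whose fibres have at least $\ell$ points.

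As $\pi'$ is a local homeomorphism of compact Hausdorff spaces, $Q_1$ splits into finitely many clopen sets whose inverse images are finite disjoint unions of clopen sheets. Over each of these sets, divide the sheets into groups having between $\ell$ and $2\ell-1$ members, and number the sheets in each group $1,2,\dots$. Let $Z_j$ be the union of the sheets numbered $j$, and let $C''=Z_1$. Let $\pi$ map each sheet to the first sheet of its group along the fibres of $\pi'$.
\end{proof}

\begin{lemma}\label{code}
Given $k,t\geq1$, there are $h\geq1$ and vectors $u_1,\dots,u_{th}\in K^h$ such that any $k$ or fewer of them are linearly independent, and each of the $t$ consecutive blocks of $h$ vectors is a basis of $K^h$.
\end{lemma}

\begin{proof}
If $K$ is infinite, take $h=k$ and the vectors $(1,\lambda,\dots,\lambda^{k-1})$ for distinct $\lambda\in K$. If $|K|=q$, choose the vectors one at a time. Each has to avoid the span of the earlier vectors of its block, and all the linear combinations of at most $k-1$ earlier vectors. This excludes at most $q^{h-1}+(qth)^{k-1}$ vectors, which is less than $q^h$ for large $h$.
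\end{proof}

In the next proof, the retractions exhaust the $C$-maps on a dense set, as in the generic hyperfiniteness theorem of Sullivan, Weiss and Wright \cite{SWW}. Along these retractions we impose linear relations, enough of them to make the module simple, but of greater and greater length.

\begin{proposition}\label{key}
Suppose $X$ contains a core $C$ satisfying $(\ast)$. Then there are a vector space $H$ and a function $\mu:C\to H$ such that $A[\mu]$ is simple and is not finitely presented.
\end{proposition}

\begin{proof}
\textit{Step 1: The construction.} List $\W$ as $\omega_0,\omega_2,\omega_4,\dots$, with each member occurring infinitely often. We shall define inductively:
\begin{itemize}
\item non-empty clopen sets $C=C_0\supseteq C_1\supseteq\cdots$ and retractions $\pi_n:C_n\to C_{n+1}$ that are local $C$-maps;
\item finite dimensional spaces $V_n$, with $V_0=K$, and linear maps $\iota_n(z):V_n\to V_{n+1}$ that are locally constant in $z\in C_n$.
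\end{itemize}
They will have the following property.
\begin{quote}
(I) If $z_1,\dots,z_t$ are distinct points in one fibre of $\pi_n$ and $t\leq n+1$, then the map $(v_1,\dots,v_t)\mapsto\sum_i\iota_n(z_i)v_i$ is injective.
\end{quote}
We write $\rho_n=\pi_{n-1}\cdots\pi_0$, a retraction of $C$ onto $C_n$, with $\rho_0$ the identity. For $j\leq n$ and $y\in C$, we write
\[
\kappa_{j,n}(y)=\iota_{n-1}(\rho_{n-1}y)\cdots\iota_j(\rho_jy):V_j\to V_n .
\]
These maps are injective and are locally constant in $y$.

Suppose $n$ is even. Choose a non-empty clopen subset $P_n$ of the domain of $\omega_n$ on which all the $\kappa_{j,n}$ are constant, and on which $\rho_n$ and $\rho_n\omega_n$ are $C$-maps that either coincide or have disjoint ranges. (If these two maps differ somewhere, take a small neighbourhood of such a point.) Put $C_{n+1}=\rho_n(P_n)$. By Lemma \ref{retract}(a), there is a retraction $\pi_n$ onto $C_{n+1}$ with $\pi_n\rho_n\omega_n=\rho_n$ on $P_n$.

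Partition $C_n$ into clopen sets $Z_1=C_{n+1},Z_2,\dots,Z_m$ on each of which $\pi_n$ is injective. Put $V_{n+1}=(V_n)^m$ and, for $z\in Z_i$, let $\iota_n(z)$ be the inclusion of the $i$-th summand. Then (I) holds, and so does the following.
\begin{quote}
(E) $\rho_{n+1}\omega_n=\rho_{n+1}$ on $P_n$, $\rho_{n+1}(P_n)=C_{n+1}$, and all the $\kappa_{j,n+1}$ are constant on $P_n$.
\end{quote}

Suppose $n$ is odd, and let $d=\dim V_n$. Over any field the invertible matrices span the full matrix algebra, so $\mathrm{End}_K(V_n)$ has a basis $\tau_1,\dots,\tau_{d^2}$ of invertible maps. Apply Lemma \ref{code} with $k=n+1$ and $t=2d^2$ to get $h$ and the vectors $u_j$. Apply Lemma \ref{retract}(b) to $C_n$, with $\ell=d^2h$, to get $\pi_n$, $C_{n+1}$ and $Z_1,\dots,Z_{2\ell}$. Put $V_{n+1}=V_n\otimes K^h$ and, for $z\in Z_j$,
\[
\iota_n(z)v=\begin{cases}\tau_i(v)\otimes u_j&\text{if $j\leq\ell$ and $u_j$ is in the $i$-th block},\\ v\otimes u_j&\text{if $j>\ell$.}\end{cases}
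\]
Distinct points of a fibre lie in distinct sets $Z_j$, so (I) holds. Each fibre meets $Z_1,\dots,Z_\ell$, and the $\tau_i(v)$ span $V_n$ when $v\neq0$. This gives the following.
\begin{quote}
(O) If $0\neq v\in V_n$, then the vectors $\iota_n(z)v$, with $z$ running over any one fibre of $\pi_n$, span $V_{n+1}$.
\end{quote}

Now let $H_n=\bigoplus_{z\in C_n}V_n$, and write $\langle z,v\rangle$ for the vector $v$ placed in the summand $z$. Let $H$ be the direct limit of the $H_n$ under the maps $\langle z,v\rangle\mapsto\langle\pi_nz,\iota_n(z)v\rangle$, with canonical maps $\Theta_n:H_n\to H$. The connecting maps do not increase the number of non-zero components of a vector. So (I) yields
\begin{equation}\label{weight}
\Theta_n(w)\neq0\quad\text{if $0\neq w\in H_n$ has at most $n+1$ non-zero components.}
\end{equation}
For $y\in C$, define
\[
\mu_n(y)=\langle\rho_ny,\kappa_{0,n}(y)1\rangle\in H_n,\qquad\mu(y)=\Theta_n(\mu_n(y))\in H.
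\]
The function $\mu$ does not depend on $n$ and vanishes nowhere on $C$. So $[\mu]\neq0$.

\medskip
\textit{Step 2: $A[\mu]$ is simple.} Let $M$ be a non-zero submodule. For a clopen set $P\subseteq C$ and $v\in V_n$, let $f_{n,P,v}$ be the function equal to $\Theta_n\langle\rho_ny,v\rangle$ at $y\in P$ and to $0$ elsewhere. For $y\in C$ put
\[
S_n(y)=\{v\in V_n:[f_{n,P,v}]\in M\text{ for some clopen }P\ni y\}.
\]
Multiplying by elements $1_W$, we can always shrink $P$. Hence $S_n(y)$ is a subspace, and it has the following properties.

(a) $\kappa_{j,n}(y)S_j(y)\subseteq S_n(y)$ for $j\leq n$. This is because $f_{j,P,v}=f_{n,P,\kappa_{j,n}(y)v}$ for small $P\ni y$.

(b) $S_n(y)=S_n(y')$ if $\rho_ny=\rho_ny'$. Indeed, $\rho_n$ is a local $C$-map, so there is a $C$-map $\beta$ with $\beta(y)=y'$ and $\rho_n\beta=\rho_n$ on its domain. An adapted slice inducing $\beta$ takes $f_{n,P,v}$ to $f_{n,\beta(P),v}$ for small $P\ni y$.

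(c) If, for some $n$, $S_n(y)=V_n$ for all $y\in C$, then $[\mu]\in M$. Indeed, by compactness, $\mu$ is then a finite sum of functions $f_{n,P,v}$ whose classes lie in $M$.

By Lemma \ref{reduce}, $M$ contains $[f]\neq0$, where $f=\sum_ic_i1_{D_i}\mu$ and the $D_i$ are adapted. Choose a non-empty clopen set $P\subseteq C$ in which $\supp f$ is dense. Let $\beta_i$ be the $C$-map induced by $D_i^{-1}$. Shrinking $P$ and discarding terms that vanish on it, we may suppose that every $\beta_i$ is defined on $P$.

Apply $(\ast)$ and (E) to the maps $\beta_i|_P$ in turn, shrinking $P$ each time. We obtain an integer $j$ such that $\rho_j\beta_i=\rho_j$ on $P$ for all $i$. Then, for $y\in P$,
\[
f(y)=\Theta_j\langle\rho_jy,\varphi(y)\rangle,\qquad\text{where }\varphi(y)=\sum_ic_i\kappa_{0,j}(\beta_iy)1 .
\]
The function $\varphi$ is locally constant and is not identically zero on $P$. After one more shrinking, it is a constant $v\neq0$. Thus $v\in S_j(y)$ for all $y\in P$.

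By $(\ast)$, applied to the identity map of $P$, there is an even $n\geq j$ with $P_n\subseteq P$. By (E), the non-zero vector $v'=\kappa_{j,n+1}(y)v$ is the same for all $y\in P_n$. By (a), (b) and (E), it lies in $S_{n+1}(y)$ for every $y\in C$.

Now let $y\in C$, and let $z\in C_{n+1}$ satisfy $\pi_{n+1}z=\rho_{n+2}y$. Since $\rho_{n+1}z=z$, (a) and (b) give $\iota_{n+1}(z)v'\in S_{n+2}(z)=S_{n+2}(y)$. By (O), $S_{n+2}(y)=V_{n+2}$. So $[\mu]\in M$ by (c), and $A[\mu]$ is simple.

\medskip
\textit{Step 3: $A[\mu]$ is not finitely presented.} Suppose $\Phi$ is a finite set of defining relations for $[\mu]$. Choose $n$ such that each $a\in\Phi$ is a linear combination of at most $n$ elements $1_B$. For $\eta\in\Y$, the vector $(a\mu_n)(\eta)$ has at most $n$ non-zero components, and $\Theta_n$ takes it to $(a\mu)(\eta)$. By (\ref{weight}), $a\mu_n$ and $a\mu$ have the same support. Hence $\Phi[\mu_n]=0$. So $A[\mu_n]$ is a non-zero homomorphic image of $A[\mu]$, and is simple.

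On the other hand, choose disjoint non-empty clopen sets $Q,Q'\subseteq C_n$. Let $f$ equal $\mu_n$ on $\rho_n^{-1}(Q)$ and $0$ elsewhere. Then $0\neq[f]\in A[\mu_n]$. Every function in $Af$ takes its values in $\bigoplus_{z\in Q}V_n$, while $\mu_n$ takes no such value on the open set $Q'$. So $[\mu_n]\notin A[f]$, a contradiction.
\end{proof}

We can now prove the main theorem.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). Each simple module $\Ind_x(K)$ is finitely presented. So, by Proposition \ref{fd}, all the units are locally maximal and all the isotropy groups are finitely generated. If $X$ is not scattered, then Lemmas \ref{core} and \ref{countable} give a core satisfying $(\ast)$, and Proposition \ref{key} contradicts (1). This proves (3), and also (2), since modules induced from simple modules are simple.

Assume (2). Then (1) follows from Proposition \ref{scattered}.

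Assume (3). If the simple modules over the isotropy groups are finite dimensional, then Proposition \ref{fd} gives (2). This applies to finitely generated virtually abelian groups, since their group algebras are finite modules over finitely generated central subalgebras. The last assertions of the theorem follow from Proposition \ref{scattered}.
\end{proof}

\begin{corollary}
Suppose $A_K(G)$ is a simple algebra. Then all its simple modules are finitely presented if and only if $A_K(G)\cong M_O(K)$ for some set $O$.
\end{corollary}

\begin{proof}
If they are finitely presented, then $A=I_1\cong M_O(K\Gamma)$ by Theorem \ref{main}. The augmentation ideal of $K\Gamma$ must be zero, so $\Gamma$ is trivial. Conversely, the simple modules over $M_O(K)$ are projective.
\end{proof}

\section{Leavitt path algebras and Kumjian--Pask algebras}

Let $E$ be an arbitrary graph. Then $L_K(E)\cong A_K(G_E)$, where $G_E$ is the boundary path groupoid (see \cite{Ri}). Its units are the infinite paths and the finite paths ending at a sink or an infinite emitter. The set $Z(\lambda)$ of units beginning with a finite path $\lambda$ is compact open, and there are slices $Z(\lambda,\nu)$ acting by $\nu y\mapsto\lambda y$. The isotropy group is infinite cyclic at the paths $\lambda ccc\cdots$, with $c$ a closed path, and is trivial at all other units. A vertex is a \textit{line point} if no vertex reachable from it emits two edges or lies on a cycle.

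\begin{corollary}\label{lpa}
Let $E$ be an arbitrary graph and $K$ be any field. Every simple $L_K(E)$-module is finitely presented if and only if $E$ is row-finite and every infinite path either contains a line point or has the form $\lambda ccc\cdots$.
\end{corollary}

\begin{proof}
A path $\lambda ccc\cdots$ is always locally maximal, because a set invariant under $Z(\lambda c,\lambda)$ lies in $Z(\lambda c^n)$ for every $n$. By Lemma \ref{lm}(b), any other unit is locally maximal exactly when it is isolated. For a finite path this means that it ends at a sink, and for an infinite path that it contains a line point. So the stated conditions say precisely that every unit is locally maximal.

When they hold, only countably many finite paths start at a vertex $v$. Hence the compact open set $Z(v)$ is countable, and so the unit space is scattered. Now apply Theorem \ref{main}.
\end{proof}

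This is the graphical characterization in (Theorem 1.1, \cite{R}). It shows that Conditions (3)(b)(i) and (3)(b)(iii) there, on chains of cycles and on quotient graphs, follow from the others. The chain of ideals in \cite{R} is obtained from Proposition \ref{scattered} by taking first all the orbits with trivial isotropy, which are open by Lemma \ref{lm}(b). Each later factor is a matrix ring over $K[t,t^{-1}]$.

Now let $\Lambda$ be a countable finitely aligned $k$-graph. Its Kumjian--Pask algebra $KP_K(\Lambda)$ is the Steinberg algebra of the boundary path groupoid \cite{CP}. This groupoid is second countable, and its isotropy groups are subgroups of $\mathbb{Z}^k$. So Theorem \ref{main} and Lemma \ref{lm}(c) give the following.

\begin{corollary}\label{kp}
Let $\Lambda$ be a countable finitely aligned $k$-graph and $K$ be any field. Every simple $KP_K(\Lambda)$-module is finitely presented if and only if every boundary path is locally maximal.
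\end{corollary}

We make this explicit when $\Lambda$ is row-finite and has no sources, using the notation of \cite{KP}. The units are then the infinite paths $x\in\Lambda^\infty$, with initial segments $x(0,n)$ and shifts $\sigma^nx$ for $n\in\mathbb{N}^k$. The sets $Z(\lambda)$ and the slices $Z(\lambda,\nu)$ are defined as above. The isotropy group at $x$ is $\Per(x)=\{m-n:\sigma^mx=\sigma^nx\}$. Call $x$ \textit{reduced} if $\sigma^mx=\sigma^nx$ whenever $m-n\in\Per(x)$. The \textit{diagonal graph} of $\Lambda$ has the same vertices as $\Lambda$, and its edges are the paths of degree $(1,\dots,1)$.

\begin{theorem}
Let $\Lambda$ be a countable row-finite $k$-graph without sources and $K$ be any field. Then the following are equivalent:

(i) Every simple $KP_K(\Lambda)$-module is finitely presented;

(ii) For every reduced $x\in\Lambda^\infty$ there is an $N\in\mathbb{N}^k$ such that the constant family $y_p=x$ is the only family $(y_p)_{p\in\Per(x)}$ in $Z(x(0,N))$ satisfying
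\[
\sigma^my_p=\sigma^ny_q\quad\text{whenever }p+m=q+n .
\]
If $\Lambda$ has finitely many vertices, these are also equivalent to:

(iii) The cycles of the diagonal graph are pairwise disjoint.
\end{theorem}

\begin{proof}
For $x\in\Lambda^\infty$, let $\mathcal M$ be the monoid of pairs $(m,n)\in\mathbb{N}^k\times\mathbb{N}^k$ with $m-n\in\Per(x)$. It is generated by its minimal non-zero elements $(m_i,n_i)$, which are finite in number by Dickson's Lemma. For large $t\in\mathbb{N}^k$, the path $x'=\sigma^tx$ satisfies $\sigma^{m_i}x'=\sigma^{n_i}x'$ for all $i$. The pairs with this property form a monoid, so $x'$ is reduced. Local maximality is constant along orbits, as one sees by conjugating the slices. So, by Corollary \ref{kp}, (i) says that every reduced path is locally maximal.

Assume (i), and let $x$ be reduced. Shrinking its data, we may suppose that $B_i=Z(x(0,a_i),x(0,b_i))$ with $\sigma^{a_i}x=\sigma^{b_i}x$, and that $U=Z(x(0,N))$ with $N\geq a_i,b_i$ for all $i$. For a family as in (ii),
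\[
B_i(y_p)=x(0,a_i)\sigma^{b_i}y_p=y_{p+b_i-a_i}.
\]
So $\{y_p:p\in\Per(x)\}$ is invariant under all the $B_i$, and hence it equals $\{x\}$. This proves (ii).

Assume (ii), and let $x$ be reduced. Put $B_i=Z(x(0,m_i),x(0,n_i))$ and $p_i=m_i-n_i$. The group $\Per(x)$ has a finite presentation on the generators $p_i$. Each relator, evaluated on the $B_i$, is a slice containing the unit $x$. So all the relators act as the identity on some compact open neighbourhood $U\subseteq Z(x(0,N))$ of $x$.

If $S\subseteq U$ is invariant under the $B_i$, then $\Per(x)$ acts on $S$, with $p_i$ acting as $B_i$. For $y\in S$, put $y_p=(-p)\cdot y$. The identity $\sigma^my_p=\sigma^ny_{p+m-n}$ holds for all $p$ when $(m,n)=(m_i,n_i)$. Hence it holds for all $(m,n)\in\mathcal M$. By (ii), $y=y_0=x$. So $x$ is locally maximal, which proves (i).

Finally, suppose $\Lambda$ has finitely many vertices. Cutting paths into segments of degree $(1,\dots,1)$ identifies $\Lambda^\infty$ with the infinite path space of the finite diagonal graph. If two distinct cycles of this graph share a vertex, then $\Lambda^\infty$ contains a Cantor set, and (i) fails by Theorem \ref{main}. Otherwise every infinite path has the form $\lambda ccc\cdots$. It is locally maximal by means of $Z(\lambda c,\lambda)$, as in Corollary \ref{lpa}, and so (i) holds.
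\end{proof}

\end{document}
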